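\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16cm,24cm}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Prob}{\mathbf{P}}
\newcommand{\nw}{\mathrm{nw}}
\newcommand{\nl}{\mathrm{n}\ell}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\mw}{\mathrm{mw}}
\newcommand{\ml}{\mathrm{m}\ell}

\title[A short proof for $k$-jump games]{A short proof of the fixed point theorems for $k$-jump games on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{combinatorial games; normal and mis\`ere play; Galton-Watson trees; fixed points; thinning}

\begin{document}

\begin{abstract}
Bhasin and Podder proved that the probability that the first player loses the $k$-jump normal game on a Galton-Watson tree is the minimum positive fixed point of an explicit function $H_k$, and that it determines the probability that she wins. We give a short proof of this theorem and of its mis\`ere counterpart, for all $k$ and under the original hypotheses. We realize $H_k$ as the effect of a monotone map on the densities of subsets of the losing positions. Minimality then follows by thinning the losing positions at random, and the analytic part of the original proof is not needed.
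\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Holroyd and Martin \cite{HM} analyzed games in which two players alternately push a token down a Galton-Watson tree, one generation at a time, and identified the probabilities of the outcomes as extremal fixed points. Bhasin and Podder \cite{BP} extended this description to moves of up to $k$ generations. For $k=1$ the relevant function is $G(1-G(1-x))$, with $G$ the offspring generating function. It is visibly increasing, so its iterates from $0$ converge to its least fixed point. For $k\geqslant2$ the function is built from nested differences, and proving it increasing is a substantial part of the argument in \cite{BP}. We show that this step can be dropped, and that the rest reduces to two identities between sets of vertices.

\subsection{The games}\label{subsec:games}
Let $\chi$ be a probability distribution on $\{0,1,2,\ldots\}$ with $0<\chi(0)<1$. Its generating function $G(x)=\sum_m\chi(m)x^m$ is continuous and strictly increasing from $[0,1]$ onto $[\chi(0),1]$. Let $\mathcal T_\chi$ be the Galton-Watson tree with offspring distribution $\chi$ and root $\phi$. Write $\Gamma_i(u)$ for the finite set of descendants of $u$ lying between $1$ and $i$ generations below $u$, so that $\Gamma_0(u)=\emptyset$.

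Fix $k\geqslant1$. Two players, who see the whole tree, move a token in turn, with P1 starting. A token at $u$ may be moved to any vertex of $\Gamma_k(u)$. A player with no available move loses under the \emph{normal} rule and wins under the \emph{mis\`ere} rule. An initial vertex is \emph{winning} if P1 has a strategy that forces a win, \emph{losing} if her opponent has one, and \emph{drawn} otherwise. The probabilities that $\phi$ is winning, losing and drawn in the normal game are $\nw_k$, $\nl_k$ and $\nd_k$. In the mis\`ere game the first two are denoted by $\mw_k$ and $\ml_k$.

\subsection{Motivation for a new proof}\label{subsec:motivation}
The proof in \cite[\S2]{BP} has two halves. The first sorts vertices into classes indexed by two distances and a time horizon. It derives three recursions for their probabilities, solves these by telescoping sums, and lets the horizon tend to infinity. The second half shows that $H_k$ is increasing, through an induction on a family of inequalities between derivatives which uses the convexity of $G$. It also calls on a separate computation of a further fixed point of $H_k$.

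Our starting point is that two rounds of play act on \emph{sets} of vertices by a map $\Psi$ whose monotonicity is obvious. We show that $\Psi$ turns a set of losing vertices of density $x$ into one of density $H_k(x)$. Each event in this computation says that all children of a vertex lie in a given set, so there are no sums to evaluate. Next, by discarding losing vertices at random, we obtain such a set of \emph{any} density in $[0,\nl_k]$. If that density is fixed by $H_k$, then iterating $\Psi$ preserves it while eventually capturing every losing vertex, so it equals $\nl_k$. This replaces the entire second half. We use no derivatives and no convexity, and neither the monotonicity nor the continuity of $H_k$.

\subsection{Notation and definitions}\label{subsec:notation}
In either game, let $L$ be the set of losing vertices. In the normal game put $Z=\emptyset$ and $z=0$. In the mis\`ere game let $Z$ be the set of leaves and put $z=\chi(0)$. For a set $S$ of vertices, define
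\[
W(S)=Z\cup\{u:\Gamma_k(u)\cap S\neq\emptyset\},\qquad
\Psi(S)=\{u\notin Z:\Gamma_k(u)\subset W(S)\}.
\]
Both maps preserve inclusion. Considering the first move shows that $W(L)$ is the set of winning vertices and that $\Psi(L)=L$. As no vertex is both winning and losing,
\begin{equation}\label{eq:subset}
S\subset L\quad\Longrightarrow\quad \Psi(S)\subset L\ \text{ and }\ S\cap W(S)=\emptyset .
\end{equation}

Give the vertices i.i.d.\ marks $U_v$, uniform on $[0,1]$ and independent of the tree. The marks play no part in the games. Call a random set $A$ of vertices \emph{homogeneous} if the indicator of $v\in A$ is a measurable function, the same for all $v$, of the marked subtree rooted at $v$. Its \emph{density} is $p(A)=\Prob[\phi\in A]$. Homogeneity is preserved by complements, by countable unions, by $W$ and $\Psi$, and by the operation
\[
\Box A=\{u:\text{every child of $u$ lies in }A\}.
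\]
Given the number of children of $\phi$, their marked subtrees are independent copies of the marked tree. Hence, for homogeneous $A$,
\begin{equation}\label{eq:branch}
p(\Box A)=G(p(A)).
\end{equation}

\subsection{Main results}\label{subsec:results}
The following functions are those of \cite{BP}. Let $F_0\equiv1$ on $[0,1]$ and $c_0=1$. For $i\geqslant1$ let
\[
F_i(x)=G(F_{i-1}(x)-x),\qquad x\in[0,c_{i-1}],
\]
and let $c_i$ be the unique fixed point of $F_i$ (see Lemma~\ref{lem:F}). Put $g_1(x_0,x_1)=\gamma_1(x_0,x_1)=x_0-x_1$. For $i\geqslant2$, wherever all arguments of $G$ lie in $[0,1]$, put
\begin{align*}
g_i(x_0,\ldots,x_i)&=G\big(g_{i-1}(x_0,x_2,\ldots,x_i)\big)-G\big(g_{i-1}(x_1,x_2,\ldots,x_i)\big),\\
\gamma_i(x_0,\ldots,x_i)&=G\big(\chi(0)+\gamma_{i-1}(x_0,x_2,\ldots,x_i)\big)-G\big(\chi(0)+\gamma_{i-1}(x_1,x_2,\ldots,x_i)\big).
\end{align*}
We prove the following two statements, which are Theorems 1.1 and 1.2 of \cite{BP}.

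\begin{theorem}\label{thm:normal}
For every $k\geqslant1$, the formula
\[
H_k(x)=G\big(g_k(F_0(x),\ldots,F_k(x))\big)
\]
defines a function $[0,c_{k-1}]\to[0,1]$. Its minimum positive fixed point is $\nl_k$, and $\nw_k=1-F_k(\nl_k)$.
\end{theorem}

\begin{theorem}\label{thm:misere}
For every $k\geqslant1$, the formula
\[
J_k(x)=G\big(\chi(0)+\gamma_k(F_0(x),\ldots,F_k(x))\big)-\chi(0)
\]
defines a function $[0,c_{k-1}]\to[0,1]$. Its minimum positive fixed point is $\ml_k$, and $\mw_k=1-F_k(\ml_k)+\chi(0)$.
\end{theorem}

It helps to read $H_k$ as follows (Lemma~\ref{lem:array}). Start from the list $(F_0,\ldots,F_k)$. Remove its last entry, subtract that entry from each of the others, and apply $G$ to the results. After $k$ such steps the one remaining entry is $H_k$. For $k=2$,
\[
(1,F_1,F_2)\ \longmapsto\ \big(G(1-F_2),\,G(F_1-F_2)\big)\ \longmapsto\ G\big(G(1-F_2)-G(F_1-F_2)\big)=H_2 .
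\]
This description also gives a quick route to a sharper form of Theorems 1.4 and 1.6 of \cite{BP}. Those say, for Poisson$(\lambda)$ offspring and $\lambda\to\infty$, that $\nd_k$ is eventually positive, that $\lambda^{k-1}\nl_k\to0$, and that $\nl_2$ decays faster than any power of $\lambda$.

\begin{corollary}\label{cor:poisson}
Fix $k$ and let $\chi$ be Poisson$(\lambda)$. Then $e^{\lambda}\nl_k\to1$ and $\nd_k\to1$ as $\lambda\to\infty$.
\end{corollary}

\subsection{A brief account of related work}\label{subsec:literature}
The closest work is \cite{BP}, which contains the only earlier proof for $k\geqslant2$ that we know of. The sets $B_{i,j}$ below are cumulative versions of its classes $\mathcal C_{i,j,n}$, which have the form $B_{i,j-1}\setminus B_{i,j}$ for particular choices of $S$. Lemma~\ref{lem:F} is essentially \cite[Lemma 2.2]{BP}. The case $k=1$ of both theorems is in \cite{HM}, and Lemma~\ref{lem:exhaust} is a form of the standard compactness statement used there and in \cite[Lemma 2.1]{BP}. We reprove both lemmas, and no result of these papers is assumed.

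The use of extra randomness to realize a given fixed point on the tree is familiar from the recursive tree processes of Aldous and Bandyopadhyay \cite{AB} and the random state trees of Johnson, Podder and Skerman \cite{JPS}. Thinning by uniform marks is the usual coupling from percolation theory. What is particular to our argument is that we thin the losing set itself, so that the disjointness in \eqref{eq:subset}, on which the computation of densities rests, is retained.

\subsection{Organization of the paper}
We prove Theorem~\ref{thm:normal} in \S\ref{sec:normal}, Theorem~\ref{thm:misere} in \S\ref{sec:misere} and Corollary~\ref{cor:poisson} in \S\ref{sec:poisson}. The routine proofs of Lemmas~\ref{lem:exhaust} and \ref{lem:F} are in \S\ref{sec:appendix}.

\section{Proof of Theorem~\ref{thm:normal}}\label{sec:normal}
We record three elementary lemmas, valid for both games. The third only unfolds the definitions of $H_k$ and $J_k$.

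\begin{lemma}\label{lem:exhaust}
The sets $\Psi^n(\emptyset)$ increase to $L$. In particular, $L$ is homogeneous.
\end{lemma}

\begin{lemma}\label{lem:F}
For each $i\geqslant0$, the function $F_i$ is well defined, continuous and non-increasing, takes values in $[\chi(0),1]$, and has a unique fixed point $c_i$. A point $x$ of its domain satisfies $x\leqslant c_i$ if and only if $x\leqslant F_i(x)$. Moreover, $F_{i+1}\leqslant F_i$ on $[0,c_i]$.
\end{lemma}

\begin{lemma}\label{lem:array}
For $x\in[0,c_{k-1}]$, the rules
\begin{equation}\label{eq:array}
h_{0,j}=F_j(x)\quad(0\leqslant j\leqslant k),\qquad
h_{i+1,j+1}=G(z+h_{i,j}-h_{i,k})\quad(0\leqslant i\leqslant j<k)
\end{equation}
define a triangular array whose rows $(h_{i,i},\ldots,h_{i,k})$ are non-increasing lists in $[\chi(0),1]$. The values $H_k(x)$ and $J_k(x)$ are well defined, and $h_{k,k}-z$ equals $H_k(x)$ when $z=0$ and $J_k(x)$ when $z=\chi(0)$. Both values lie in $(0,1]$.
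\end{lemma}

\begin{proof}
Row $0$ is a non-increasing list in $[\chi(0),1]$ by Lemma~\ref{lem:F}. If row $i$ is one, then the arguments of $G$ in \eqref{eq:array} lie in $[z,1]$ and are non-increasing in $j$, so row $i+1$ is one too. For $1\leqslant i\leqslant j<k$,
\[
h_{i,j}-h_{i,k}=G(z+h_{i-1,j-1}-h_{i-1,k})-G(z+h_{i-1,k-1}-h_{i-1,k}).
\]
When $z=0$ this is the recursion defining $g_{i+1}$, so induction on $i$ gives
\[
h_{i,j}-h_{i,k}=g_{i+1}\big(F_{j-i}(x),F_{k-i}(x),F_{k-i+1}(x),\ldots,F_k(x)\big),\qquad 0\leqslant i\leqslant j<k.
\]
When $z=\chi(0)$ the same holds with $\gamma_{i+1}$ in place of $g_{i+1}$. Taking $i=j=k-1$ here and in \eqref{eq:array} identifies $h_{k,k}-z$. Finally $h_{k,k}\geqslant G(z)>z$, because $G(0)=\chi(0)>0$ and $G(\chi(0))>G(0)$.
\end{proof}

In the rest of \S\ref{sec:normal} the game is the normal one, so $Z=\emptyset$ and $z=0$.

\subsection{Showing that $H_k$ fixes $\nl_k$}\label{subsec:fixed}

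\begin{proposition}\label{prop:key}
Let $S\subset L$ be homogeneous with density $x$. Then $x\leqslant c_k$, and
\[
p(W(S))=1-F_k(x),\qquad p(\Psi(S))=H_k(x).
\]
\end{proposition}

\begin{proof}
For $0\leqslant i\leqslant j\leqslant k$, consider the homogeneous sets
\[
B_{i,j}=\{u:\ \Gamma_i(u)\subset W(S),\ \ \Gamma_j(u)\cap S=\emptyset\}.
\]
They decrease in $j$. The set $B_{0,0}$ contains every vertex, $B_{0,k}$ is the complement of $W(S)$, and $B_{k,k}=\Psi(S)$. By Lemma~\ref{lem:array}, it suffices to show that $x\leqslant c_k$ and $p(B_{i,j})=h_{i,j}$.

Directly from the definition,
\begin{equation}\label{eq:first}
B_{0,j+1}=\Box(B_{0,j}\setminus S),\qquad 0\leqslant j<k.
\end{equation}
By \eqref{eq:subset}, every $B_{0,j}$ contains $S$. So \eqref{eq:branch} gives $x\leqslant p(B_{0,j+1})=G(p(B_{0,j})-x)$. By Lemma~\ref{lem:F} and induction on $j$, we obtain $p(B_{0,j})=F_j(x)$ and $x\leqslant c_j$ for all $j\leqslant k$.

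Now let $0\leqslant i\leqslant j<k$. A vertex lies in $B_{i+1,j+1}$ exactly when each of its children lies in $B_{i,j}$, lies in $W(S)$, and lies outside $S$. The last condition follows from the second, by \eqref{eq:subset}. Also, a vertex of $B_{i,j}$ lies outside $W(S)$ exactly when it lies in $B_{i,k}$. Hence
\begin{equation}\label{eq:second}
B_{i+1,j+1}=\Box\big(B_{i,j}\cap W(S)\big)=\Box(B_{i,j}\setminus B_{i,k}).
\end{equation}
As $B_{i,k}\subset B_{i,j}$, this gives $p(B_{i+1,j+1})=G\big(p(B_{i,j})-p(B_{i,k})\big)$, which is the rule \eqref{eq:array}.
\end{proof}

Take $S=L$. Since $\Psi(L)=L$ and $W(L)$ is the set of winning vertices, we get $\nl_k=H_k(\nl_k)>0$ and $\nw_k=1-F_k(\nl_k)$.

\subsection{Showing that $H_k$ has no smaller fixed point}\label{subsec:minimum}
Let $y\in[0,p(L)]$ be a fixed point of $H_k$, and put
\[
S=\{v\in L:\ U_v\leqslant y/p(L)\}.
\]
This is a homogeneous subset of $L$, and its density is $y$ because $L$ does not depend on the marks. By \eqref{eq:subset}, Proposition~\ref{prop:key} and induction, every $\Psi^n(S)$ is again a homogeneous subset of $L$ of density $y$. But $\Psi^n(S)\supset\Psi^n(\emptyset)$, so Lemma~\ref{lem:exhaust} gives
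\[
y\geqslant\lim_{n\to\infty}p(\Psi^n(\emptyset))=p(L).
\]
Thus $y=p(L)=\nl_k$, and Theorem~\ref{thm:normal} is proved. \qed

\section{Proof of Theorem~\ref{thm:misere}}\label{sec:misere}
Now $Z$ is the set of leaves, whose density is $z=\chi(0)$. Let $S\subset L$ be homogeneous with density $x$, and define $B_{i,j}$ by the same formula as before. By \eqref{eq:subset}, every $B_{0,j}$ still contains $S$. So \eqref{eq:first} again gives $x\leqslant c_k$ and $p(B_{0,j})=F_j(x)$.

The only change is that the leaves, which belong to every $B_{i,j}$, now also belong to $W(S)$. Therefore $B_{i,j}\cap W(S)$ is the disjoint union of $Z$ and $B_{i,j}\setminus B_{i,k}$. The first equality in \eqref{eq:second} used only \eqref{eq:subset}, and it now yields
\[
p(B_{i+1,j+1})=G\big(z+p(B_{i,j})-p(B_{i,k})\big).
\]
So $p(B_{i,j})=h_{i,j}$ once more. Since $W(S)$ is the disjoint union of $Z$ and the complement of $B_{0,k}$, while $\Psi(S)=B_{k,k}\setminus Z$, Lemma~\ref{lem:array} gives
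\begin{equation}\label{eq:misere}
p(W(S))=\chi(0)+1-F_k(x),\qquad p(\Psi(S))=J_k(x).
\end{equation}

Taking $S=L$ shows that $\ml_k=J_k(\ml_k)>0$ and gives the formula for $\mw_k$. If $y\leqslant\ml_k$ is a fixed point of $J_k$, thin $L$ to a set $S$ of density $y$ as in \S\ref{subsec:minimum}. By \eqref{eq:subset} and \eqref{eq:misere}, each $\Psi^n(S)$ has density $y$. It contains $\Psi^n(\emptyset)$, so $y\geqslant\ml_k$ by Lemma~\ref{lem:exhaust}. \qed

\section{Proof of Corollary~\ref{cor:poisson}}\label{sec:poisson}
Here $G(s)=e^{\lambda(s-1)}$ is $\lambda$-Lipschitz on $[0,1]$. Let $\lambda\geqslant1$ satisfy $2(k\lambda^k+1)e^{-\lambda}\leqslant1$, and let $0\leqslant x\leqslant2e^{-\lambda}$. We claim that $x\leqslant c_j$ and $1-F_j(x)\leqslant j\lambda^jx$ for $0\leqslant j\leqslant k$. This is clear for $j=0$. If it holds for some $j<k$, then
\[
1-F_{j+1}(x)\leqslant\lambda(1-F_j(x)+x)\leqslant(j+1)\lambda^{j+1}x\leqslant1-x,
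\]
and $x\leqslant c_{j+1}$ follows from Lemma~\ref{lem:F}.

In the array \eqref{eq:array} with $z=0$, the difference $h_{i,i}-h_{i,k}$ is therefore at most $k\lambda^kx$ in row $0$. It grows by a factor of at most $\lambda$ from each row to the next. Hence
\[
e^{-\lambda}\leqslant H_k(x)=G(h_{k-1,k-1}-h_{k-1,k})\leqslant e^{-\lambda}\exp(k\lambda^{2k}x)=(1+o(1))e^{-\lambda},
\]
uniformly in $x\in[0,2e^{-\lambda}]$. For large $\lambda$ the continuous function $H_k$ thus maps this interval into itself, and has a fixed point there. By Theorem~\ref{thm:normal}, $\nl_k$ lies in the interval. So $\nl_k=H_k(\nl_k)=(1+o(1))e^{-\lambda}$ and $\nw_k\leqslant k\lambda^k\nl_k\to0$, whence $\nd_k\to1$. \qed

\section{Appendix}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:exhaust}]
As $\Psi$ preserves inclusion and fixes $L$, the sets $\Psi^n(\emptyset)$ increase to some $K\subset L$. If $u\in\Psi(K)$, the finite set $\Gamma_k(u)$ lies in $W(K)=\bigcup_nW(\Psi^n(\emptyset))$. It then lies in a single $W(\Psi^n(\emptyset))$, so $u\in\Psi^{n+1}(\emptyset)$. Thus $\Psi(K)\subset K$.

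Suppose P1 is to move from $u\notin K$. Since $u\notin\Psi(K)$, either $u\in Z$ and she has won, or she can move to some $v\notin W(K)$. In the latter case $v\notin Z$, so her opponent has not won, and any reply returns the token to the complement of $K$. By repeating this, P1 never loses. Hence $u\notin L$, and $K=L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
All the assertions are clear for $i=0$. Assume them for $i$. On $[0,c_i]$ the function $F_i(x)-x$ is continuous and decreasing, with values in $[0,1]$. So $F_{i+1}$ is well defined, continuous and non-increasing, with values in $[\chi(0),1]$. The strictly decreasing function $F_{i+1}(x)-x$ is positive at $0$, and at $c_i$ it is at most $F_i(c_i)-c_i=0$. It therefore has a unique zero $c_{i+1}$, and is non-negative exactly on $[0,c_{i+1}]$. On that interval, $F_{i+2}(x)=G(F_{i+1}(x)-x)\leqslant G(F_i(x)-x)=F_{i+1}(x)$.
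\end{proof}

\end{document}
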